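\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{ques}[lem]{Question}
\newcommand{\h}{\mathrm{h}_\Sigma}
\newcommand{\hl}{\underline{\mathrm{h}}_\Sigma}
\newcommand{\hq}{\mathrm{h}^{\mathrm{q}}_\Sigma}
\newcommand{\hdq}{\mathrm{h}^{\mathrm{dq}}_\Sigma}
\newcommand{\hps}{\mathrm{h}^{\mathrm{ps}}_\Sigma}
\newcommand{\htl}{\widetilde{\mathrm{h}}^{\mathrm{ps}}_\Sigma}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newenvironment{main}[1]{\par\medskip\noindent\textbf{#1.}\quad\itshape}{\par\medskip}

\begin{document}
\title{\textbf{\Large Sofic entropy of Cartesian products without finite generating partitions}}
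\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin bounded the sofic entropy of a Cartesian product from below by means of his doubly-quenched entropy. For systems with a finite generating partition, he showed that this quantity is the growth rate of sofic entropy along Cartesian powers, and deduced that his bound is optimal. He asked what happens for other systems.

We prove that doubly-quenched entropy is the growth rate along powers for every system, provided the scale of observation is fixed first. Without that proviso the formula fails, even for weakly mixing systems of finite entropy. Indeed, there are two such systems for which $k$ copies of the first and $l$ copies of the second together have entropy $\max(k,l)$. The optimality statement also fails in general. Finally, we settle Austin's conjecture on centralizers: it is true given a finite generating partition, and false without one.
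\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a countable group $G$ and a sofic approximation $\Sigma=(\s_n:G\to\mathrm{Sym}(V_n))_{n\ge1}$ with $|V_n|\to\infty$. A \textbf{system} is a measure-preserving action of $G$ on a standard probability space, and we denote it by its measure. Write $\h(\mu)$ for its sofic entropy~\cite{Bow10,KL}, and $\hl(\mu)$ for the variant defined with a limit infimum. Call $\mu$ \textbf{regular} if these agree.

Sofic entropy is subadditive on products, but not additive. The main theorem of~\cite{Aus}, Theorem B there, supplies a lower bound:
\begin{equation}\label{eq:product}
\h(\mu\times\nu)\ge\hdq(\mu)+\h(\nu)\quad\hbox{for every regular }\nu.
\end{equation}
The doubly-quenched entropy $\hdq$ is defined through measures on model spaces. When $\mu$ has a finite generating partition, \cite[Theorem D]{Aus} identifies it:
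\begin{equation}\label{eq:ps}
\hdq(\mu)=\hps(\mu):=\lim_{k\to\infty}\frac1k\h(\mu^{\times k}).
\end{equation}
If in addition the powers of $\mu$ are regular, then no larger constant is possible in~(\ref{eq:product})~\cite[Corollary D$'$]{Aus}.

Subsection 8.3 of~\cite{Aus} asks whether the finite partition is needed. Austin later expressed $\hdq$ for weakly mixing systems as the sofic entropy of a co-induced action of a larger group~\cite{AEP}, and Hayes proved that $\hdq=\h$ for many algebraic actions~\cite{Hay}. To our knowledge the question has remained open. This paper answers it, and gives a form of~(\ref{eq:ps}) that holds for all systems.

\subsection*{A formula for arbitrary systems}

Let $\mu$ be a shift-invariant measure on $\X^G$, where $(\X,d)$ is a compact metric space. With the notation recalled in Section~\ref{sec:prelim}, set
\[H_k(\delta):=\inf_{\calO\ni\mu^{\times k}}\limsup_{n\to\infty}\frac1{|V_n|}\log\cov_\delta\,\Omega(\calO,\s_n).\]
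Then $\hps(\mu)=\lim_k\sup_\delta H_k(\delta)/k$. Austin also considers the opposite order,
\[\htl(\mu):=\sup_{\delta>0}\limsup_{k\to\infty}\frac{H_k(\delta)}k.\]
He observes that $\htl\le\hdq$, and leaves the reverse inequality open.

We need one more quantity. A \textbf{test sequence} $\bz$ consists of functions $z_{n,i}:V_n\to[-1,1]$ for $n\ge1$ and $i\ge0$, with $z_{n,0}=1$. We write $\h(\mu\,|\,\bz)$ for the entropy obtained by counting only models that are asymptotically independent of each $z_{n,i}$: see~(\ref{eq:rel}).

\begin{main}{Theorem A}
Every such $\mu$ satisfies
\[\hdq(\mu)=\htl(\mu)=\min_{\bz}\h(\mu\,|\,\bz).\]
Given $\Sigma$ and $(\X,d)$, one test sequence attains the minimum for all $\mu$.
\end{main}

If $\X$ is finite, the volume bound for Hamming balls gives $\htl=\hps$, so Theorem A contains~(\ref{eq:ps}). In general, together with the remark in~\cite[Subsection 7.1]{Aus}, it frees the product inequality from measures on model spaces.

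\begin{main}{Corollary A$'$}
For every such $\mu$ and every system $\nu$,
\[\h(\mu\times\nu)\ge\htl(\mu)+\hl(\nu).\]
\end{main}

The second equality of Theorem A is a sharpness statement. Suppose that $\bz$ lists a dense set of observables of some models $\by_n$ for $\nu$. Then $\h(\mu\,|\,\bz)$ is the growth rate of the set of $\bx$ for which $(\bx,\by_n)$ models $\mu\times\nu$. Along a subsequence, every test sequence is part of such a list. Inequality~(\ref{eq:product}) comes from a lower bound for all these fibres, and Theorem A shows that this fibrewise bound cannot be raised for any system.

\subsection*{Systems with large centralizers}

The quenched entropy $\hq$ lies between $\hdq$ and $\h$. Conjecture 9.3 of~\cite{Aus} asserts that $\h=\hq$ whenever the centralizer of the action is ergodic, and that $\h=\hdq$ whenever it is weakly mixing.

\begin{main}{Theorem B}
Both assertions hold for every system with a finite generating partition.
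\end{main}

By~(\ref{eq:product}), such a system with a weakly mixing centralizer satisfies $\h(\mu\times\nu)=\h(\mu)+\h(\nu)$ for all regular $\nu$.

\subsection*{Failure of the original statements}

\begin{main}{Theorem C}
Some countable sofic group has free, weakly mixing systems $\mu$ and $\nu$ with the following properties.
\begin{itemize}
\item[i)] For any real numbers $w_1\ge w_2\ge\dots\ge0$, there is a sofic approximation $\Sigma$ such that, for $1\le k\le\infty$,
\[\h(\mu^{\times k})=\hl(\mu^{\times k})=\sum_{p=1}^kw_p\quad\hbox{and}\quad\hq(\mu^{\times k})=\hdq(\mu^{\times k})=0.\]
\item[ii)] There is a sofic approximation $\Sigma$ such that, for all integers $k,l\ge0$,
\[\h(\mu^{\times k}\times\nu^{\times l})=\hl(\mu^{\times k}\times\nu^{\times l})=\max(k,l).\]
\end{itemize}
\end{main}

\begin{main}{Corollary C$'$}
The following hold among free, weakly mixing systems of finite sofic entropy whose powers are all regular.
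\begin{enumerate}
\item Every triple $0\le a\le b\le c<\infty$ occurs as $(\hdq,\hps,\h)$.
\item Inequality~(\ref{eq:product}) is false with $\hps$ in place of $\hdq$, and $\hps$ is not additive.
\item Both assertions of the centralizer conjecture are false.
\end{enumerate}
\end{main}

For part 1, take $w_1=c-a$ and $w_p=b-a$ for $p\ge2$, and multiply by a Bernoulli shift of entropy $a$, using~\cite[Corollary B$'$ and Theorem C]{Aus}. Part 2 follows from (ii). For part 3, take $w=(1,0,0,\dots)$ and the system $\mu^{\times\mathbb{Z}}$, whose centralizer contains the shift of the factors.

Our last example shows that~\cite[Corollary D$'$]{Aus} also needs its finiteness hypothesis.

\begin{main}{Theorem D}
There are $G$, $\Sigma$, a constant $c\in(0,\infty)$ and a system $\mu$ with regular powers such that $\h(\mu^{\times k})=kc$ for all $k$ and $\hdq(\mu)=0$, but
\[\h(\mu\times\nu)=c+\h(\nu)\quad\hbox{for every regular }\nu.\]
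\end{main}

\subsection*{Overview of the paper}

Part I proves Theorems A and B. Two of the three inequalities in Theorem A adapt arguments from~\cite{Aus}. The new one comes from choosing independent models one at a time. Theorem B adapts the averaging argument of~\cite[Section 9]{Aus}.

Part II proves Theorems C and D. Each example carries an invariant label, as in~\cite[Example 3.5]{Aus}, and each piece of the sofic approximation carries hidden keys. The label selects a tower of linear codes, which has positive entropy only where the label eventually agrees with a key. This reduces entropy to a problem about couplings.

Sparse codes were used in sofic entropy theory in~\cite{ABS}, and the tower recalls the inverse limits of~\cite{Bow16}. Our codes are Tanner codes~\cite{Tan} with Reed--Solomon constraints of low rate; see~\cite{DLZ,KT} for related constructions. We prove all that we use about them. They are a tool here, and we claim no priority for them, or for the mere fact that entropy can depend on the approximation (for topological entropy see~\cite{ABL}).

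\part{General systems}

\section{Some notation and preliminaries}\label{sec:prelim}

\subsection{Models and entropies}

We follow~\cite{Aus}. Every system is isomorphic to a \textbf{process}: a probability measure $\mu$ on $\X^G$ invariant under $(S^gx)_h=x_{hg}$, with $(\X,d)$ compact and of diameter at most $1$. For $\bx\in\X^{V_n}$ put
\[\Pi_v\bx:=(x_{\s_n^g(v)})_{g\in G},\qquad P_\bx:=\frac1{|V_n|}\sum_v\delta_{\Pi_v\bx},\qquad\Omega(\calO,\s_n):=\{\bx:P_\bx\in\calO\}.\]
Here $\calO$ always denotes a weak$^\ast$ neighbourhood. A finite power of $\X$ is metrized by the average of $d$ over all coordinates, and $\cov_\delta$ is the covering number by open $\delta$-balls. Thus $\h(\mu)=\sup_\delta H_1(\delta)$.

Measures $\mu_n$ on $\X^{V_n}$ \textbf{quenched converge} to $\mu$ if, for every $\calO\ni\mu$, we have $\mu_n(\Omega(\calO,\s_n))\to1$, and $(\Pi_v)_\ast\mu_n\in\calO$ for all but $o(|V_n|)$ vertices $v$. The second condition is called \textbf{local convergence}. The convergence is \textbf{doubly-quenched} if $\mu_n\times\mu_n$ quenched converges to $\mu\times\mu$.

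Let $\cov_{\eps,\delta}(\mu_n)$ be the least number of $\delta$-balls covering mass greater than $1-\eps$. Then $\hq(\mu)$ and $\hdq(\mu)$ are the suprema of
\[\limsup_n\frac1{|V_n|}\log\cov_{\eps,\delta}(\mu_n)\]
over $\eps,\delta>0$ and over measures converging in the respective sense along a subsequence of $\Sigma$. They are isomorphism invariants with $\hdq\le\hq\le\h$~\cite[Section 6]{Aus}.

For a function $f$ on $\X^G$, write $f[\bx]:=(f(\Pi_v\bx))_{v\in V_n}$. Inner products and norms on $\mathbb{R}^{V_n}$ refer to the uniform probability measure. For a test sequence $\bz$, define
\begin{equation}\label{eq:rel}
\h(\mu\,|\,\bz):=\sup_\delta\inf_{\mathcal F,r}\limsup_n\frac1{|V_n|}\log\cov_\delta\,\Omega_n(\mathcal F,r),
\end{equation}
where $\mathcal F$ runs over finite sets of continuous functions of $\mu$-mean zero, and
\[\Omega_n(\mathcal F,r):=\{\bx:\ |\langle f[\bx],z_{n,i}\rangle|<1\ \hbox{for all }f\in\mathcal F,\ 0\le i\le r\}.\]
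Smaller tolerances are obtained by rescaling $\mathcal F$.

Suppose that $\X$ is an inverse limit of finite sets $\X_L$. A superscript $(L)$ denotes the image in $\X_L^{V_n}$, or `at resolution $L$'. Then
\begin{equation}\label{eq:count}
\h(\mu)=\sup_L\inf_\calO\limsup_n\frac1{|V_n|}\log|\Omega(\calO,\s_n)^{(L)}|,
\end{equation}
and likewise for $\hl$. Indeed, the fibres at resolution $L$ have small diameter when $L$ is large. Conversely, given $L$ and $\eps$, a sufficiently small ball has at most $e^{\eps|V_n|}$ images at resolution $L$, by the Hamming bound~\cite[Lemma 8.2]{Aus}.

\subsection{A criterion for doubly-quenched convergence}

Given $\mu$, fix a sequence $f_1,f_2,\dots$ that is dense among the continuous functions $\X^G\to[-1,1]$ of mean zero, and put $f_0:=1$.

\begin{lem}\label{lem:crit}
Measures $\mu_n$ doubly-quenched converge to $\mu$ if and only if
\[\sup_{\|z\|\le1}\int\langle f[\bx],z\rangle^2\,\mu_n(d\bx)\to0\]
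for every continuous $f$ of mean zero.
\end{lem}

\begin{proof}
The integral equals $\langle\int f[\bx]\otimes f[\bx]\,d\mu_n,z\otimes z\rangle$. Hence its square is at most $\iint\langle f[\bx],f[\bx']\rangle^2\,d\mu_n\,d\mu_n$, which tends to zero under doubly-quenched convergence.

Conversely, take $z=f'[\bx']$ with $f'$ continuous. This shows that $\int f\otimes f'\,dP_{(\bx,\bx')}\to0$ in probability, and by symmetry the same holds for $f'\otimes f$. These functions and the constants span a dense subspace, so $P_{(\bx,\bx')}\to\mu\times\mu$ in probability. Next take $z=\int f[\bx]\,d\mu_n$. Jensen's inequality gives $\|z\|\to0$. This is local convergence of $\mu_n$, which implies that of $\mu_n\times\mu_n$.
\end{proof}

Call a tuple $(\bx_1,\dots,\bx_k)$ \textbf{$m$-orthogonal} if $|\langle f_a[\bx_i],f_a[\bx_j]\rangle|<1/k$ whenever $i\ne j$ and $1\le a\le m$.

\begin{lem}\label{lem:orth}
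Let $n_m\uparrow\infty$ and $k_m\to\infty$. Let $\theta_m$ be the law of a uniformly chosen entry of a random $m$-orthogonal $k_m$-tuple in $\X^{V_{n_m}}$. Then $\theta_m$ doubly-quenched converges to $\mu$.
\end{lem}

\begin{proof}
For $1\le a\le m$, the Gram matrix of the vectors $f_a[\bx_i]$ has norm at most $2$. So $\sum_i\langle f_a[\bx_i],z\rangle^2\le2\|z\|^2$. Divide by $k_m$, average, and apply Lemma~\ref{lem:crit}.
\end{proof}

\section{Power-stabilization at a fixed scale}

\begin{proof}[Proof of Theorem A]
\emph{Step 1: $\hdq(\mu)\le\h(\mu\,|\,\bz)$ for every $\bz$.}\quad Suppose that $\mu_n$ doubly-quenched converges along a subsequence. Lemma~\ref{lem:crit} gives $\mu_n(\Omega_n(\mathcal F,r))\to1$. So eventually $\cov_{\eps,\delta}(\mu_n)\le\cov_\delta\,\Omega_n(\mathcal F,r)$.

\medskip
\emph{Step 2: one $\bz$ satisfies $\h(\mu\,|\,\bz)\le\htl(\mu)$ for all $\mu$.}\quad Fix rationals $b$ and $\delta>0$, and a process $\mu$ with $\htl(\mu)<b$. Choose $\eta\in(0,1)$ with $\htl(\mu)<(1-\eta)b$. There are $k$ and $\calO\ni\mu^{\times k}$ such that, for large $n$,
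\begin{equation}\label{eq:few}
\cov_{\eta\delta/2}\,\Omega(\calO,\s_n)<2^{-k}e^{(1-\eta)kb|V_n|}.
\end{equation}
By Stone--Weierstrass, there is an $r$ such that $\calO$ contains every measure $\theta$ with
\[\Big|\int f_{a_1}\otimes\dots\otimes f_{a_k}\,d\theta\Big|<1/r\quad\hbox{for all nonzero }(a_1,\dots,a_k)\in\{0,\dots,r\}^k.\]

Given $\bx_1,\dots,\bx_i$ with $0\le i<k$, let $\mathcal W$ be the set of pointwise products $\prod_{j\le i}f_{a_j}[\bx_j]$ with $0\le a_j\le r$. Call $\bx$ a \emph{continuation} of the tuple if
\begin{equation}\label{eq:cont}
|\langle f_a[\bx],w\rangle|<1/r\quad\hbox{for }1\le a\le r\hbox{ and }w\in\mathcal W.
\end{equation}
Any $k$-tuple built by successive continuations lies in $\Omega(\calO,\s_n)$: for each $(a_1,\dots,a_k)$, consider its last nonzero entry.

Put $M:=\lceil e^{b|V_n|}\rceil$. Suppose that every tuple of length less than $k$ had a $\delta$-separated set of $M$ continuations. Build a random $k$-tuple by choosing uniformly from such a set at each step. To lie in a given ball of radius $\eta\delta/2$, it must be within $\delta/2$ of the centre in at least $(1-\eta)k$ entries. Each entry does so with conditional probability at most $1/M$. So the ball has probability at most $2^kM^{-(1-\eta)k}$, contradicting~(\ref{eq:few}).

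Hence, for all large $n$, there is a set $\mathcal W_n$ of at most $(r+1)^k$ functions $V_n\to[-1,1]$ for which every $\delta$-separated set of solutions to~(\ref{eq:cont}) has fewer than $e^{b|V_n|}$ elements. Suppose that $\mathcal W_n$ occupies a fixed finite set of positions in $\bz$. Then the infimum in~(\ref{eq:rel}) at scale $\delta$ is at most $b$. This holds not only for $\mu$, but for every $\mu'$ with $|\int f_a\,d\mu'|<1/(2r)$ for $1\le a\le r$: let $\mathcal F$ consist of the functions $2r(f_a-\int f_a\,d\mu')$.

The space of measures is second countable, so countably many of these neighbourhoods cover $\{\mu:\htl(\mu)<b\}$. Allot disjoint positions in $\bz$ to the resulting sequences $(\mathcal W_n)_n$, for all rational $b$ and $\delta$. Fill unused positions with zero. This $\bz$ is as required.

\medskip
\emph{Step 3: $\htl(\mu)\le\hdq(\mu)$.}\quad Let $b<\limsup_kH_k(\delta)/k$. All sufficiently good models for $\mu^{\times k}$ are $m$-orthogonal. So for each $m$ there are $k\ge m$, an arbitrarily large $n$, and a $\delta$-separated set $A$ of at least $e^{kb|V_n|}$ $m$-orthogonal $k$-tuples over $\s_n$. Let $\theta_m$ be the law of a uniform entry of a uniform member of $A$. These measures doubly-quenched converge by Lemma~\ref{lem:orth}.

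Suppose that the $(\delta/8)$-balls around a set $F$ cover $\theta_m$-mass greater than $1-\delta/8$. Then the $\theta_m$-mean distance to $F$ is less than $\delta/4$. This mean is also the average distance from members of $A$ to $F^k$. So at least half of $A$ lies at distance less than $\delta/2$ from $F^k$, and separation gives $|F|^k\ge|A|/2$. Therefore $\hdq(\mu)\ge b$.
\end{proof}

\section{Centralizers}

\begin{proof}[Proof of Theorem B]
Assume that $\X$ is finite and that $h:=\h(\mu)\ge0$. Fix $m$. If the centralizer is ergodic, apply the mean ergodic theorem for convex hulls to $(f_1,\dots,f_m)$. It gives elements $R_1,\dots,R_k$ of the centralizer, with repetitions allowed, such that
\[\Big\|\frac1k\sum_if_a\circ R_i\Big\|_{L^2(\mu)}<\frac1m\quad(1\le a\le m).\]
If the centralizer is weakly mixing, take instead $k=m$, and choose the $R_i$ successively so that
\[\Big|\int(f_a\circ R_i)(f_a\circ R_j)\,d\mu\Big|<\frac1k\quad(i\ne j,\ 1\le a\le m).\]

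Choose $\eta>0$ so that Hamming balls of radius $\eta$ in $\X^V$ have at most $e^{|V|/m}$ points. Since $R_i$ is invertible, there is a map $\chi_i:\X^G\to\X$, depending on finitely many coordinates, with $\mu\{\chi_i(R_ix)\ne x_e\}<\eta$.

Now approximate $x\mapsto(R_ix)_e$ in measure by a map $\psi_i$ of the same kind, and put $\Psi_i:=(\psi_i\circ S^g)_g$. If the approximation is close enough, all the strict inequalities above persist with $\Psi_i$ in place of $R_i$, and also $|\int f_a\circ\Psi_i\,d\mu|<1/m$ for $1\le a\le m$.

Write $\bx_i:=\psi_i[\bx]$. On any fixed finite subset of $G$, the names $\Pi_v\bx_i$ and $\Psi_i(\Pi_v\bx)$ agree for all but $o(|V_n|)$ vertices, uniformly in $\bx$~\cite[Lemma 4.8]{Aus}. So there is $\calO\ni\mu$ such that, for large $n$, all $\bx\in\Omega(\calO,\s_n)$ and $1\le a\le m$:
\begin{itemize}
\item[a)] $\chi_i[\bx_i]$ is within Hamming distance $\eta$ of $\bx$;
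\item[b)] $|\langle f_a[\bx_i],1\rangle|<1/m$;
\item[c)] $\|\frac1k\sum_if_a[\bx_i]\|<1/m$ in the ergodic case, and $(\bx_i)_i$ is $m$-orthogonal in the weakly mixing case.
\end{itemize}

Pick a large $n=n_m$ with $|\Omega(\calO,\s_n)|\ge e^{(h-1/m)|V_n|}$. Let $\theta_m$ be the law of $\bx_i$ for uniform $\bx\in\Omega(\calO,\s_n)$ and uniform $i$. In the ergodic case, (b) and (c) give quenched convergence of $\theta_m$. In the weakly mixing case, Lemma~\ref{lem:orth} gives doubly-quenched convergence.

By (a), every atom of $\theta_m$ has mass at most $e^{-(h-2/m)|V_n|}$. Given $\eps>0$, the Hamming bound therefore provides a $\delta$, independent of $m$, with
\[\cov_{1/2,\delta}(\theta_m)\ge\tfrac12e^{(h-2/m-\eps)|V_n|}.\qedhere\]
\end{proof}

\part{Counterexamples}

\section{A family of codes}\label{sec:codes}

Let $\ell\ge8$ be a power of $2$, and put $q:=\ell^2$. Let $\G$ be the free product of two copies of $(\F_q,+)$, whose elements are written $a(t)$ and $b(t)$. Let $(\alpha,\beta):\G\to\F_q^2$ be the abelianization map.

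For a finite $\G$-set $W$, let $T_d(W)$ be the space of $x:W\to\F_q$ such that, for every $w$, both $t\mapsto x(a(t)w)$ and $t\mapsto x(b(t)w)$ are given by polynomials of degree at most $d$.

For $m\ge2$, let $R_m$ be the quotient of the free algebra $\F_q\langle X,Y\rangle$ by $X^2$, $Y^2$ and all words of length greater than $m$. Put $A(t):=1+tX$ and $B(t):=1+tY$. The assignments
\[a(t)\mapsto A(t),\qquad b(t)\mapsto B(t^\ell)\]
map $\G$ onto a finite group $Q_m\subseteq R_m$, through which $(\alpha,\beta)$ factors. The kernels decrease with $m$, and their intersection is trivial. Indeed, a reduced word with $r\le m$ syllables has a nonzero coefficient on an alternating word of length $r$.

The next proof uses the Cartier operator, as in~\cite{Chr}. Its alternation of Frobenius powers is modelled on the supersingular locus of a Hilbert modular surface~\cite{BG}, but no geometry is needed.

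\begin{lem}\label{lem:extend}
Every $\F_q$-valued function on a fibre of $(\alpha,\beta):Q_m\to\F_q^2$ extends to an element of $T_{2\ell}(Q_m)$.
\end{lem}

\begin{proof}
By right translation we may consider the fibre over $(0,0)$. The given function is the restriction of a polynomial $s$ in the linear coordinates of $R_m$, say of degree at most $D$. Choose $r\ge1$ with $P:=q^r>\ell D$.

Let $u,v$ be central indeterminates. For even $i$ put $t_i:=u^{\ell^i}$ and $L_i:=A(t_i+t_{i+2})$. For odd $i$ put $t_i:=v^{\ell^i}$ and $L_i:=B(t_i+t_{i+2})$. Set
\[g:=L_0L_1\cdots L_{2r-1},\qquad g':=gA(t_{2r}),\qquad g'':=gB(t_{2r+1}).\]
These three agree modulo $(u^P,v^P)$. Each $L_i$ is unchanged when $u$ or $v$ is translated by $t\in\F_q$, so
\begin{equation}\label{eq:equiv}
g'(u+t,v)=g'(u,v)A(t),\qquad g''(u,v+t)=g''(u,v)B(t^\ell).
\end{equation}

Regrouping the factors in characteristic two gives
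\begin{align*}
g'&=A(u)\prod_{i<2r,\ i\ \mathrm{odd}}\big(1+(t_i+t_{i+2})A(t_{i+1})YA(t_{i+1})\big),\\
g''&=B(v^\ell)\prod_{i<2r,\ i\ \mathrm{even}}\big(1+(t_i+t_{i+2})B(t_{i+1})XB(t_{i+1})\big),
\end{align*}
with $i$ increasing from left to right. Every monomial $u^ev^f$ in a bracket of the first product has $e\le2\ell f$, and every one in a bracket of the second has $f\le2\ell e$. It follows that, for $\gamma\in Q_m$,
\begin{equation}\label{eq:slope}
e\le D+2\ell f\ \hbox{ in }s(g'\gamma),\qquad f\le\ell D+2\ell e\ \hbox{ in }s(g''\gamma).
\end{equation}

Define $x(\gamma)$ to be the coefficient of $u^{P-1}v^{P-1}$ in
\[(u+\alpha(\gamma))^{P-1}(v+\beta(\gamma))^{P-1}s(g\gamma).\]
On the fibre over $(0,0)$ this equals $s(\gamma)$, because $g(0,0)=1$. The definition is unaffected if $g$ is replaced by $g'$ or $g''$.

Use $g'$, and let $p(u)$ be the coefficient of $v^{P-1}$. By~(\ref{eq:slope}), $\deg p<(2\ell+1)P+P-1$. By~(\ref{eq:equiv}), $x(a(t)\gamma)$ is the coefficient of $u^{P-1}$ in $p(u+t)$. For $0\le j<P$, the coefficient of $u^{P-1}$ in
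\[(u+t)^{kP+j}=(u^P+t)^k(u+t)^j\]
is $t^k$ if $j=P-1$, and zero otherwise. Only $k\le2\ell$ can contribute, so $x(a(t)\gamma)$ has degree at most $2\ell$ in $t$. The same argument with $g''$ handles $x(b(t)\gamma)$.
\end{proof}

Fix an additive subgroup $H\le\F_q$ of index $4$. Let $\G$ act on $\Delta:=(\F_q/H)^2$ by translation through $(\alpha,\beta)$. Put $d:=q/4+2\ell-1$, which is less than $q/2$, and define
\[C(W):=T_d(W\times\Delta)\le(\F_q^\Delta)^W.\]
This code is cut out by a fixed finite set of linear equations at each $w$, involving only the points $a(t)w$ and $b(t)w$. Equivariant maps pull codewords back to codewords. Let $\pi:\F_q^\Delta\to\F_q$ be evaluation at $0$, and apply it coordinatewise.

Let $D_m$ be the dihedral group of order $2m$, generated by involutions $s_1,s_2$. Fix a surjective homomorphism $\chi:\F_q\to\F_2$, and map $\G$ onto $D_m$ by $a(t)\mapsto s_1^{\chi(t)}$ and $b(t)\mapsto s_2^{\chi(t)}$.

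\begin{prop}\label{prop:code}
The following hold.
\begin{itemize}
\item[i)] The map $\pi:C(Q_m)\to\F_q^{Q_m}$ is onto. Its kernel has size $\exp(e_m|Q_m|)$ with $e_m\le(24/\ell)\log q$.
\item[ii)] At most $\exp(e_m|U|)$ elements of this kernel are supported in a given set $U\subseteq Q_m$.
\item[iii)] If $W$ maps equivariantly to $D_m$, then $|C(W)|\le q^{16|W|/(2m)}$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{(i).}\quad The set $Q_m\times\Delta$ consists of $16$ orbits, each a copy of $Q_m$. In each copy, $Q_m\times\{0\}$ is the preimage under $(\alpha,\beta)$ of a product of two cosets of $H$. To extend a function from that preimage, apply Lemma~\ref{lem:extend} to each of its fibres. Then multiply by the Lagrange polynomials in $\alpha$ and in $\beta$, of degree $q/4-1$, that select the fibre, and sum. The result lies in $T_d$, so $\pi$ is onto.

Now fix $I\subseteq\F_q$ of size $d+1$. If $x\in T_d(Q_m)$ vanishes where $\alpha,\beta\in I$, then the $a$-equations make it vanish where $\beta\in I$. The $b$-equations then make it vanish everywhere. Hence
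\[\dim C(Q_m)\le16\Big(\frac{d+1}q\Big)^2|Q_m|=\Big(1+\frac8\ell\Big)^2|Q_m|\le\Big(1+\frac{24}\ell\Big)|Q_m|.\]

\emph{(ii).}\quad The kernel is invariant under right translation. Apply Shearer's entropy inequality to a uniform element of it and all right translates of $Q_m\setminus U$. This shows that its projection to $Q_m\setminus U$ has size at least $\exp(e_m|Q_m\setminus U|)$, which gives the claim.

\emph{(iii).}\quad Suppose that a codeword vanishes over $\gamma\in D_m$. Since $|\ker\chi|>d$, it also vanishes over $s_1\gamma$ and $s_2\gamma$, and so everywhere. Thus a codeword is determined by its values over one element. (This is the decoding wave of spatially coupled codes~\cite{KRU}.)
\end{proof}

\section{Labels, keys and entropy}

\subsection{The group and its approximations}

Apply Section~\ref{sec:codes} with $q_1:=64$ and $q_{i+1}:=q_i^{16}$. This gives $\G_i$, $Q_{i,m}$, $\Delta_i$, $C_i$ and $e_{i,m}$ for each $i\ge1$. From now on $m$ is confined to a subsequence along which every $e_{i,m}$ has a limit $e_i$.

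Put $E_0:=\F_{q_1}$ and $E_i:=\F_{q_i}^{\Delta_i}$, and identify $\F_{q_i}$ with $E_{i-1}$ as additive groups. The maps $\pi:E_i\to E_{i-1}$ then have a compact inverse limit $E$. Set
\[c_L:=\log|E_0|+\sum_{i\le L}e_i,\qquad c:=\lim_Lc_L.\]
Proposition~\ref{prop:code}(i) gives $1<c<\infty$.

Let $G$ be the direct sum of copies $\G_{j,i,t}$ of $\G_i$, indexed by $j,i\in\N$ and $t\in\{0,1\}$. Let $G_m$ be its finite quotient $\prod_{j,i\le m,\,t}Q_{i,m}$.

A \textbf{label} is an element of $Z:=\{0,1\}^\N$, which carries the uniform measure. A \textbf{key} is an element of $\{0,1,\ast\}^\N$, and the constant sequence $\ast$ is the \textbf{null} key. We write $\sim$ for agreement at all but finitely many positions. Let $K$ be the compact space of sequences $\kappa=(\kappa_j)_{j\in\N}$ of keys.

Given $\kappa\in K$, call the summand $\G_{j,i,t}$ \textbf{open} if $\kappa_j(i)=t$, and \textbf{closed} otherwise. The associated \textbf{block} is the $G$-set
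\[W_m^\kappa:=\prod_{j,i\le m,\ t}(Q_{i,m}\times D_m).\]
Each summand with $j,i\le m$ acts on its own coordinate. It translates $Q_{i,m}$ on the left. It translates $D_m$ if it is closed, and fixes $D_m$ if it is open. The other summands act trivially. The blocks for a given $m$ have equal size, and each maps equivariantly onto $G_m$.

A \textbf{keyed approximation} is a sequence of $G$-sets
\[V_n=\bigsqcup_{b\in B_n}W_{m_n}^{\kappa^b},\qquad m_n\to\infty,\quad|B_n|\to\infty.\]
Each nontrivial element eventually acts without fixed points, so this is a sofic approximation. Let $\tau_n\in\mathrm{Prob}(K)$ be the empirical law of $(\kappa^b)_{b\in B_n}$. The approximation has \textbf{type} $\tau$ if $\tau_n\to\tau$. Every $\tau\in\mathrm{Prob}(K)$ occurs as a type.

\subsection{The processes}

For $\omega\in Z$ and a finite $G$-set $W$, let $C_{j,L}^\omega(W)\le E_L^W$ be defined as follows. For each $1\le i\le L$, we require the image in $E_i^W$ to lie in $C_i(W)$, where that code is formed using the action of $\G_{j,i,\omega(i)}$.

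The map $C_{j,L+1}^\omega(G_m)\to C_{j,L}^\omega(G_m)$ is onto. This follows from Proposition~\ref{prop:code}(i) if $j,L+1\le m$. Otherwise the relevant summand acts trivially, and one extends by functions constant on $\Delta_{L+1}$.

Pulled back to $E_L^G$, the groups $C_{j,L}^\omega(G_m)$ are shift-invariant and increase with $m$. Their uniform measures therefore converge. The limits are consistent in $L$, so they define a process $\lambda_j^\omega$ on $E^G$. Its image in $E_L^G$ depends on only the first $L$ bits of $\omega$, and satisfies the defining equations almost surely.

For $J\subseteq\N$, define a process with alphabet $Z\times E^J$ by
\[\mu_J:=\int_Z\delta_{(\omega)_{g\in G}}\times\prod_{j\in J}\lambda_j^\omega\ d\omega.\]
For the rest of this section, $\mu$ is a finite or countable product $\prod_{p}\mu_{J_p}$, with $p=1,2,\dots$. Its conditional law given the labels $\vec\omega=(\omega_p)_p$ is denoted by $\mu^{\vec\omega}$. Resolution $L$ retains the indices $p,j\le L$, the first $L$ bits of each label, and the quotient $E_L$ of $E$.

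For $I\subseteq\N$, put
\[N_L^I(\vec\omega,\kappa):=|\{(p,j):\ p,j\le L,\ j\in J_p,\ \omega_p=\kappa_j\hbox{ on }I\}|.\]
This is continuous when $I$ is finite. Let $N_=$ and $N_\sim$ count all pairs $(p,j)$ with $j\in J_p$ such that $\omega_p=\kappa_j$ and $\omega_p\sim\kappa_j$, respectively.

\subsection{Counting models}

Fix a keyed approximation. For a configuration $\bx$, let $\rho_\bx$ be the joint law of its labels at a uniform vertex and the keys of that vertex's block.

\begin{lem}\label{lem:upper}
Given $L\le M$ and $\eps>0$, there is $\calO\ni\mu$ such that, for large $n$ and all $s\ge0$,
\[\Big|\Big\{\bx\in\Omega(\calO,\s_n):\ \int N_L^{[L,M]}\,d\rho_\bx\le s\Big\}^{(L)}\Big|\le e^{(cs+\eps)|V_n|}.\]
\end{lem}

\begin{proof}
In this proof $o(|V_n|)$ refers to letting $n\to\infty$ and then shrinking $\calO$.

First consider the first $M$ bits of the labels with $p\le L$. Under any fixed group element, these change at only $o(|V_n|)$ vertices. An element of infinite order has $o(|V_n|)$ cycles. Recording one value on each cycle, together with the changes, leaves $e^{o(|V_n|)}$ possibilities for these bits. Fix one of them. It determines the integral in the statement.

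Now fix $p,j\le L$ with $j\in J_p$. Partition $V_n$ according to the first $M$ entries of $\omega_p$ and $\kappa_j$. There are boundedly many cells, and each is invariant under any fixed group element up to $o(|V_n|)$ vertices. Let $U$ be a cell. For $0\le i\le M$, let $y_i\in E_i^{V_n}$ be the image of the $(p,j)$-coordinate of $\bx$ on $U$, extended by zero.

For $i\ge1$, this $y_i$ satisfies the equations of $C_i$, for the summand $\G_{j,i,\omega_p(i)}$, at all but $o(|V_n|)$ vertices. So the vector of values of those equations has $e^{o(|V_n|)}$ possibilities. Two choices of $y_i$ with the same vector differ by a codeword supported in $U$. There are two cases.
\begin{itemize}
\item If the summand is closed on $U$, then Proposition~\ref{prop:code}(iii) leaves $e^{o(|V_n|)}$ choices of $y_i$.
\item If it is open, then its orbits through $U$ are copies of $Q_{i,m_n}$. Given $y_{i-1}$, Proposition~\ref{prop:code}(ii) leaves at most $\exp(e_i|U|+o(|V_n|))$ choices of $y_i$.
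\end{itemize}
Thus $y_L$ always has at most $\exp(c|U|+o(|V_n|))$ possibilities. If $\omega_p(i)\ne\kappa_j(i)$ on $U$ for some $i\in[L,M]$, then it has only $e^{o(|V_n|)}$, because $y_i$ determines $y_L$. Multiplying over $p$, $j$ and $U$ completes the proof.
\end{proof}

\begin{lem}\label{lem:lower}
Fix $L\le M$. Assign labels $\vec\omega^b$ to the blocks of each $V_n$, and let $\rho_n$ be the empirical law of the pairs $(\vec\omega^b,\kappa^b)$. There are random configurations $\bx$ on $V_n$ such that:
\begin{itemize}
\item[a)] the restrictions to different blocks are independent;
\item[b)] if $f$ depends on finitely many coordinates at resolution $M$, then
\[\mathbb{E}f(\Pi_v\bx)-\int f\,d\mu^{\vec\omega^b}\to0,\]
uniformly over $b$ and over $v$ in block $b$;
\item[c)] $\bx^{(L)}$ is uniform on a set of size at least
\[\exp\Big(|V_n|\Big(c_L\int N_L^{[1,M]}\,d\rho_n-o(1)\Big)\Big).\]
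\end{itemize}
\end{lem}

\begin{proof}
It suffices to define $\bx^{(M)}$ when $m=m_n\ge M$. Use the assigned labels. Independently for each block $W$ and each pair $p,j\le M$ with $j\in J_p$, choose the $(p,j)$-coordinate as follows, writing $\omega=\omega_p^b$. If $\omega=\kappa_j^b$ on $[1,M]$, take a uniform element of $C_{j,M}^\omega(W)$. Otherwise pull back a uniform element of $C_{j,M}^\omega(G_m)$. This gives (a).

In the first case all the summands involved are open. By Proposition~\ref{prop:code}(i), the image in $E_L^W$ is uniform on a group of size $\exp((c_L+o(1))|W|)$. In the second case the image is also uniform on a group. This gives (c).

In the second case, (b) is the definition of $\lambda_j^\omega$. To treat the first, write $G=G'\times G''$ with $G':=\prod_{i\le M}\G_{j,i,\omega(i)}$. The codes on $W$ and on $G_m$ are both products over $G'$-orbits, and each $G'$-orbit in $W$ maps bijectively to one in $G_m$. Fix a finite $F\subseteq G$. For large $m$ and $g,h\in F$, in either space, $gv$ and $hv$ share a $G'$-orbit exactly when $g$ and $h$ have the same $G''$-component. So the two cases give the same law to $\Pi_v\bx$ on $F$.
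\end{proof}

\begin{prop}\label{prop:entropy}
For any keyed approximation, $\hq(\mu)=\hdq(\mu)=0$. Let $\mathcal C$ be the set of couplings of independent uniform labels $\vec\omega$ with a limit point of $(\tau_n)_n$. Then
\[\h(\mu)\le c\sup_{\rho\in\mathcal C}\int N_\sim\,d\rho.\]
If $\tau_n$ converges, then also
\[\hl(\mu)\ge c\sup_{\rho\in\mathcal C}\int N_=\,d\rho.\]
\end{prop}

\begin{proof}
\emph{Upper bound.}\quad The set $\mathcal C$ is compact. It contains every limit point of $\rho_\bx$, for $\bx\in\Omega(\calO,\s_n)$, as $n$ grows and $\calO$ shrinks. By Lemma~\ref{lem:upper}, the $L$th term of~(\ref{eq:count}) is therefore at most $c\max_{\mathcal C}\int N_L^{[L,M]}$ for every $M\ge L$.

These continuous integrands decrease with $M$. If $\rho$ is a limit point of their maximizers, then the limit of the maxima is at most $\int N_L^{[L,M]}\,d\rho$ for each $M$. So it is at most $\int N_L^{[L,\infty)}\,d\rho\le\int N_\sim\,d\rho$.

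\emph{Lower bound.}\quad Fix $\rho\in\mathcal C$, $L$ and $\calO$. We may assume that $\calO$ is defined by finitely many functions as in Lemma~\ref{lem:lower}(b), for some $M\ge L$. Group the blocks by the values $(\kappa_j(i))_{i,j\le M}$. Within each group, assign labels in the proportions prescribed by $\rho$ at resolution $M$, up to rounding. Then $\rho_n\to\rho$ on these finitely many coordinates.

For the resulting random $\bx$ and each defining function $f$, part (b) gives $\mathbb{E}\int f\,dP_\bx\to\int f\,d\mu$. By (a), the variance is $O(1/|B_n|)$. So $\bx\in\Omega(\calO,\s_n)$ with probability tending to one, and (c) yields
\[\liminf_n\frac1{|V_n|}\log|\Omega(\calO,\s_n)^{(L)}|\ge c_L\int N_L^\N\,d\rho.\]
Take the infimum over $\calO$, and let $L\to\infty$.

\emph{Model-measure entropies.}\quad Suppose that $\mu_n$ quenched converges along a subsequence. Given $\eps,\delta>0$, choose $L$ so that the fibres at resolution $L$ have diameter less than $\delta$. The keys at a vertex are deterministic. By local convergence, the labels at most vertices are asymptotically uniform. Hence
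\[\limsup_n\iint N_L^{[L,M]}\,d\rho_\bx\,\mu_n(d\bx)\le L^22^{L-M-1}.\]
By Markov's inequality, the set of models in Lemma~\ref{lem:upper} with $s=L^22^{L-M}/\eps$ eventually has mass greater than $1-\eps$. Letting $M\to\infty$ gives $\hq(\mu)\le0$.

Finally, apply the lower bound along a subsequence where $\tau_n$ converges. It shows that every power of $\mu$ has arbitrarily good models. So $\hdq(\mu)\ge0$ by Theorem A.
\end{proof}

\section{Completion of the examples}

\subsection{Proof of Theorem C}

We first obtain the entropy values over $G$, for $\mu:=\mu_{\{1,3,5,\dots\}}$ and $\nu:=\mu_{\{2,4,6,\dots\}}$. The classes of $\sim$ are countable, so independent uniform labels are almost surely inequivalent.

\emph{(i).}\quad Let $\eta_1,\eta_2,\dots\in Z$ and $\theta\in[0,1)$ be independent and uniform. Put $r_p:=\lfloor w_p/c+\theta\rfloor$. Then $r_1\ge r_2\ge\dots$ and $\mathbb{E}r_p=w_p/c$. Fill the odd positions of $\kappa$ with $r_1$ copies of $\eta_1$, then $r_2$ copies of $\eta_2$, and so on. Make all remaining keys null, and take an approximation whose type is the law of $\kappa$.

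Consider $\mu^{\times k}$. Under any coupling, each label is equivalent to at most one $\eta_p$, and distinct labels cannot be equivalent to the same one. So $N_\sim\le\sum_{p\le k}r_p$ almost surely. The coupling $\omega_p=\eta_p$ gives $N_==\sum_{p\le k}r_p$. Proposition~\ref{prop:entropy} now gives all the values in (i).

\emph{(ii).}\quad Identify $Z$ with $Z^\N$ through a bijection between $\N$ and $\N^2$. Take an array $(\eta_{a,b})_{a,b\in\N}$ of independent uniform labels. With probability $1/c$, independently of the array, use its rows and columns as keys:
\[\kappa_{2a-1}:=(\eta_{a,b})_{b\in\N},\qquad\kappa_{2b}:=(\eta_{a,b})_{a\in\N}.\]
Otherwise make every key null. Take an approximation of this type.

Suppose that a label $\omega$ from a copy of $\mu$ is equivalent to row $a$, and a label $\omega'$ from a copy of $\nu$ is equivalent to column $b$. Then component $b$ of $\omega$ is equivalent to component $a$ of $\omega'$. This has probability zero under every coupling, because $\omega$ and $\omega'$ are independent.

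Also, the rows are pairwise inequivalent, and so are the columns. Hence $\int N_\sim\,d\rho\le\max(k,l)/c$. If $k\ge l$, then $\int N_=\,d\rho$ attains this value: let the labels for $\mu^{\times k}$ be the first $k$ rows, and choose the others independently. If $l>k$, use columns. Proposition~\ref{prop:entropy} gives (ii).

\medskip
It remains to obtain freeness and weak mixing. We use the familiar device of adjoining a random free generator, as in~\cite[Example 3.5]{Aus}. Let $\widehat G:=G\ast\langle t\rangle$, with $t$ of infinite order. For a $G$-process $\lambda$, let $\widehat\lambda$ be the co-induced process, which places independent copies of $\lambda$ on the cosets $Gh$. This operation is weak$^\ast$ continuous and commutes with products.

The element $t$ permutes the cosets in infinite orbits, so it acts as a Bernoulli shift. Hence $\widehat\mu$ and $\widehat\nu$ are weakly mixing. They are free because each nontrivial element moves some coset, and distinct cosets almost surely have distinct labels.

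\begin{lem}
Given a keyed approximation $\Sigma$ and countably many $G$-processes $\lambda$ with profinite alphabets, $\Sigma$ extends to a sofic approximation $\widehat\Sigma$ of $\widehat G$ such that each of them satisfies
\[\mathrm{h}_{\widehat\Sigma}(\widehat\lambda)=\h(\lambda),\qquad\underline{\mathrm{h}}_{\widehat\Sigma}(\widehat\lambda)=\hl(\lambda),\qquad\mathrm{h}^{\mathrm{q}}_{\widehat\Sigma}(\widehat\lambda)\le\hq(\lambda).\]
\end{lem}

\begin{proof}
For any extension, the three inequalities `$\le$' follow by restricting names to $G$. For the reverse inequalities, let $t$ act on $V_n$ by a uniform random permutation.

Represent the cosets $Gh$ by the identity and the reduced words whose leftmost letter is $t^{\pm1}$. Fix finitely many representatives, and let $v,v'$ be independent uniform vertices. Reveal the permutation as these words are followed from $v$ and $v'$. Nontrivial elements of $G$ eventually have no fixed points. So, outside an event of probability $O(1/|V_n|)$, each new step by $t^{\pm1}$ reveals a fresh value. Hence the points $hv$ and $hv'$ are jointly within $o(1)$, in total variation, of being independent and uniform.

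It follows that each nontrivial element of $\widehat G$ fixes $o(|V_n|)$ points in expectation. It also follows that, for locally constant $f$ and uniformly in $\bx$, the empirical average of $f$ over $\widehat\s_n$ has mean $\int f\,d\widehat{P_\bx}+o(1)$ and variance $o(1)$. So for each $\widehat\calO\ni\widehat\lambda$ there is $\calO\ni\lambda$ such that each member of $\Omega(\calO,\s_n)$ lies in $\Omega(\widehat\calO,\widehat\s_n)$ with probability $1-o(1)$, uniformly.

Choose one model above each element of $\Omega(\calO,\s_n)^{(L)}$. By Markov's inequality, with probability tending to one,
\[|\Omega(\widehat\calO,\widehat\s_n)^{(L)}|\ge\tfrac12|\Omega(\calO,\s_n)^{(L)}|.\]
There are countably many processes, resolutions, basic neighbourhoods and group elements. A diagonal choice of permutations meets each requirement for all large $n$. Now apply~(\ref{eq:count}).
\end{proof}

Apply the lemma to the products in (i) or (ii). All powers still have good models, so their doubly-quenched entropies are non-negative by Theorem A. This completes the proof of Theorem C.\qed

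\subsection{Proof of Theorem D}

Work over $G$, with $\mu:=\mu_\N$. Start from a keyed approximation $(\s_r)_{r\ge1}$ whose keys lie in $Z$, and whose type makes all keys independent and uniform. For $a\in\{0,1\}^r$, obtain $\s_{r,a}$ by replacing $\kappa_1$ in every block with $a000\cdots$. Let $\s_{r,+}$ be the disjoint union of these $2^r$ actions. Let $\Sigma$ list all the $\s_{r,a}$ and $\s_{r,+}$ in order of $r$.

This is a keyed approximation, so $\hdq(\mu)=0$. Under every limit point of its key distributions, $\kappa_2,\kappa_3,\dots$ are uniform, and independent of each other and of $\kappa_1$. The keys are therefore pairwise inequivalent, and Proposition~\ref{prop:entropy} gives $\h(\mu^{\times k})\le kc$.

Assign the labels $\omega_p^b:=\kappa_{p+1}^b$ for $p\le k$. Their empirical law tends to the uniform one along all of $\Sigma$. So Lemma~\ref{lem:lower} gives $\hl(\mu^{\times k})\ge kc$, just as in the lower bound of Proposition~\ref{prop:entropy}.

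Now let $\nu$ be regular, and represent it on a Cantor alphabet. By subadditivity~\cite[Proposition 3.4]{Aus}, it suffices to show that $\h(\mu\times\nu)\ge c+\beta$ for each real $\beta<\hl(\nu)$. Take any $L$ so large that the $L$th term in the lower version of~(\ref{eq:count}) exceeds $\beta$.

Consider a neighbourhood $\mathcal N$ of $\mu\times\nu$ defined by finitely many locally constant functions $f\otimes f'$, with $|f|,|f'|\le1$, and a tolerance $\eps$. Choose $M\ge L$ so that every $f$ is defined at resolution $M$. Let $\calO\ni\nu$ be defined by the functions $f'$ with tolerance $\eps/2$.

For large $r$, every $\s_{r,a}$ has at least $e^{\beta|V_{r,a}|}$ $\calO$-good models that are distinct at resolution $L$. This is where the lower entropy of $\nu$ is used. Concatenating these models gives at least $e^{\beta|V_{r,+}|}$ configurations $\by=(\by_a)_a$ on $V_{r,+}$.

Give all blocks of $\s_{r,a}$ the label $a000\cdots$, and take $\bx$ from Lemma~\ref{lem:lower}. Uniformly in $\by$,
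\[\mathbb{E}\langle f[\bx],f'[\by]\rangle=2^{-r}\sum_a\int f\,d\mu^{a000\cdots}\int f'\,dP_{\by_a}+o(1).\]
This is within $\eps/2+o(1)$ of $\int f\,d\mu\int f'\,d\nu$. The variance tends to zero by independence of the blocks. So for large $r$ and every $\by$, the pair $(\bx,\by)$ is $\mathcal N$-good with probability at least $1/2$.

On every block the label equals $\kappa_1$. Lemma~\ref{lem:lower}(c) therefore gives
\[|\Omega(\mathcal N,\s_{r,+})^{(L)}|\ge\tfrac12\exp\big((c_L+\beta-o(1))|V_{r,+}|\big).\]
Take the infimum over $\mathcal N$, and let $L\to\infty$.\qed

\section{Some remaining questions}

Our groups are not finitely generated. Finite subgroups of growing order are what make $\sum_ie_i$ converge.

\begin{ques}
Does Theorem C hold over the free group of rank two?
\end{ques}

The system in Theorem D is not ergodic, and its sofic approximation interleaves different types. That example refutes the optimality statement as formulated in~\cite{Aus} once the finite partition is dropped, but it leaves the following variant open.

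\begin{ques}
If all entropies are computed along one ultrafilter, is $\hdq(\mu)$ always the infimum of $\h(\mu\times\nu)-\h(\nu)$ over systems with $0\le\h(\nu)<\infty$?
\end{ques}

\end{document}
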